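# Optimal detection of unmodelled gravitational wave chirps by chirplet path voting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chirp $h(t)=A(t)\cos\phi(t)$ whose phase is known only to be smooth can be sought along paths in a graph of chirplets. We show that this detection problem has a sharp threshold in coloured Gaussian noise. For chirps lasting $K$ coherence times the critical squared signal-to-noise ratio is $\kappa K$, where $\kappa$ depends only on the type of smoothness assumed. Below it every test is asymptotically powerless in the worst case. Above it, a test in which local likelihood ratios vote along chirplet paths has vanishing errors. For phases with three derivatives the test runs in nearly linear time and $\kappa<3.07$. For phases with $s$ square-integrable derivatives, $\kappa\sim2s/\pi$ as $s\to\infty$.

## 1. Introduction

Matched filtering for gravitational waves requires a model of the waveform. When only the smoothness of the phase can be trusted, the number of templates grows exponentially with the duration. A practical search must then use another statistic, and one would like to know whether it has to give up sensitivity.

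Candès, Charlton and Helgason [1, 2] proposed the *best path* (BP) test, which maximises a sum of squared chirplet correlations. For $N$ samples their graph has up to about $N^2\log N$ arcs. In simulations of black hole coalescences the test saw about two thirds as far as a template bank, and farther than the excess power statistic [3]. Helgason [4] proved near-optimality for the associated estimation problem. Chassande-Mottin and Pai [5] approximated the maximum likelihood statistic for smooth chirps by dynamic programming, and noted that its optimality was open. Hidden Markov searches [6, 7] track frequency or phase under a specified stochastic model.

The closest theory concerns hidden paths in graphs. Arias-Castro, Candès, Helgason and Zeitouni [8] found the threshold on trees and bounded it on lattices. Chatterjee and Zeitouni [9] allowed an unknown starting point. Junk and Lacoin [10] proved sharpness of a related transition for directed polymers with a fixed reference walk. To our knowledge, neither a sharp minimax threshold for smooth chirps nor a fast test attaining it has been established.

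In this paper we obtain both. The test uses coarse-graining, as does [9]. The lower bound draws on *unpredictable paths* [11, 12], applied to detection in [8]. It also uses reverse hypercontractivity, whose role in converse theorems is developed in [13]; a related Gaussian comparison appears in [14]. All results are asymptotic, and the proofs are in the Appendix.

## 2. Chirplet path voting

We observe $u[t]=n[t]+h[t]$ for $0\le t<N$, where $n$ is centred Gaussian noise with covariance $\Sigma$. Under $H_0$ we have $h=0$, and under $H_1$ the signal is a chirp. Its signal-to-noise ratio (SNR) $\rho$ is given by $\rho^2=h^T\Sigma^{-1}h$. We work with the whitened data $y=\Sigma^{-1/2}u$.

Fix an integer $s\ge3$ and $q\in\{2,\infty\}$. Let $\|f\|_I$ denote the root mean square of $f$ on $I$ if $q=2$, and the essential supremum of $|f|$ if $q=\infty$.

### 2.1. A local detection problem

For $L\ge1$ let

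$$\Theta_L=\{\theta:\ \|\theta^{(s)}\|_{[0,L]}\le1,\ \ |\theta^{(j)}(0)|\le L^{s-j}\text{ for }1\le j<s\}.$$

The initial phase is arbitrary. Give $L^2([0,L];\mathbb C)$ the real inner product $\langle f,g\rangle=\mathrm{Re}\int\bar fg$. We observe Gaussian variables $Y(f)$ with this covariance. Their mean is zero under $P_0$ and $\mu\langle e^{i\theta},f\rangle$ under $P_\theta$. A prior $\nu$ on phases has likelihood ratio

$$Z_{\nu,\mu}=\int\ell_{\theta,\mu}\,d\nu(\theta),\qquad \ell_{\theta,\mu}=\exp\{\mu Y(e^{i\theta})-\mu^2L/2\}.$$

The *risk* of a test is its false alarm probability plus its largest false dismissal probability. Let $r(L,\mu)$ be the least risk against $\Theta_L$. It is non-increasing in $\mu$, since shrinking the data and adding noise lowers the amplitude. Define

$$\kappa=\kappa_{s,q}=\inf\{\mu^2:\ \inf_{L\ge1}r(L,\mu)=0\}.\tag{1}$$

By Lemma 1, the risk $r(L,\mu)$ is approached by tests $\{Z_{\nu,\mu}>1\}$ with finitely many phases $\theta_i$ and weights $\nu_i$. One such test is fixed in advance, independently of $N$.

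### 2.2. The voting graph

Take a window containing $n$ consecutive blocks of $B$ samples. In a block starting at $t_0$, use the time $\tau=L(t-t_0)/B$. A vertex $k\in\mathbb Z^{s-1}$ represents the chirplet phase

$$P_k(\tau)=\sum_{j=1}^{s-1}k_jL^{s-j}\frac{\tau^j}{j!},$$

which is quadratic when $s=3$. The vertex *votes* if

$$\sum_i\nu_ie^{\mu X_i-\mu^2L/2}>1,\qquad X_i=\sqrt{2L/B}\sum_{t\in\text{block}}y[t]\cos\big(P_k(\tau)+\theta_i(\tau)\big).\tag{2}$$

A path selects one vertex $k(b)$ in each block $b$. Continuing $P_k$ into the next block gives the coefficients $(Fk)_j=\sum_{i\ge j}k_i/(i-j)!$. We allow arcs with $|k(b+1)-Fk(b)|_1\le3sn$, and use dynamic programming to calculate

$$T=\max_{\text{paths}}\Big\{G\cdot\#\{\text{votes on the path}\}-\sum_b|k(b+1)-Fk(b)|_1\Big\}.\tag{3}$$

We reject $H_0$ if $T\ge2sn$ for any window and scale examined. These, and the constant $G$, are specified in Section 3.3.

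## 3. Models and parameters

### 3.1. Noise model

As in [1], $\Sigma$ is circulant. Its eigenvalues are $S(2\pi k/N)$, where the known spectrum $S$ is smooth, even, $2\pi$-periodic and strictly positive.

### 3.2. Signal model

Fix a band $0<\omega_1<\omega_2<\pi$ and constants $R>0$, $M\ge0$. The class $\mathcal C_N$ consists of the signals

$$h[t]=\sqrt{2S(\varphi'(x))/N}\;a(x)\cos(N\varphi(x)),\qquad x=t/N,$$

with

$$\omega_1\le\varphi'\le\omega_2,\qquad\|\varphi^{(s)}\|_{[0,1]}\le R,\qquad a\ge0,\qquad \mathrm{Lip}(a)\le M\max a.$$

Both $\varphi$ and the whitened envelope $a$ are unknown. For $s=3$, $q=\infty$, this bounds the curvature of the frequency track, as in [5]. We call

$$K=(RN)^{1/s}$$

the number of *coherence times*.

The constraints imply $\max a^2\le8(M+1)\int a^2$. They also bound $|\varphi^{(j)}|$ uniformly for $1\le j<s$, since the bounded function $\varphi'$ is within $R$ of its Taylor polynomial of degree $s-2$.

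### 3.3. Choice of test parameters

Given $0<\epsilon<1$, choose $\mu,\eta>0$ with

$$\kappa<\mu^2,\qquad\mu^2(1+3\eta)<(1+\epsilon/2)\kappa.$$

Put $\lambda_{\max}=16(M+1)$, $c_*=\eta/(2\lambda_{\max})$ and $G=10s/c_*$. By (1) and Lemma 1, we can choose $L$ and a local test with risk below $e^{-G}$.

Divide the data into windows of $W=\lceil(N/K)\log^2N\rceil$ samples, discarding the remainder. Draw $\lceil\log N\rceil$ windows independently and uniformly. In each, examine the scales $\lambda=\eta,2\eta,\ldots\le\lambda_{\max}$, with

$$B=\lfloor LN/(\lambda K)\rfloor,\qquad n=\lfloor W/B\rfloor.$$

Keep the vertices whose initial frequency $k_1L^s/B$ lies in $[\omega_1/2,(\omega_2+\pi)/2]$ and which have $|k_j|\le CN^{1-j/s}$ for $j\ge2$. Here $C$ is large enough to cover the derivative bounds in Section 3.2. Each block then has $V=O(N^{(s-1)/2})$ vertices.

## 4. Results

**Theorem 1.** *The constant (1) is positive and finite. For each $0<\epsilon<1$, the following hold as $N\to\infty$.*

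*(a) The voting test has false alarm probability tending to zero. Its false dismissal probability tends to zero uniformly over $h\in\mathcal C_N$ with*
$$\rho^2\ge(1+\epsilon)\kappa K.$$
*It uses $N^{(s-1)/2}(\log N)^{O(1)}$ arithmetic operations.*

*(b) Suppose $q=2$, or $q=\infty$ and $R<4(\omega_2-\omega_1)$. There is a distribution on signals in $\mathcal C_N$ with*
$$\rho^2\ge(1-\epsilon)\kappa K$$
*under which the detection probability of every test exceeds its false alarm probability by at most $o(1)$.*

The constant does not depend on the spectrum, the band, $R$ or $M$. It can be bounded explicitly, and the bound is asymptotically exact for very smooth phases when $q=2$.

**Theorem 2.** *For every $s\ge3$,*
$$\kappa_{s,\infty}\le\kappa_{s,2}\le\frac{2s}{\pi}\Big(2s+\frac12\Big)^{1/(2s)}\Big(1+\frac1{4s}\Big)^2.$$
*In particular $\kappa_{3,q}<3.07$. Moreover $\kappa_{s,2}=(1+o(1))\,2s/\pi$ as $s\to\infty$.*

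Seeing distance is inversely proportional to the required SNR. Under the hypothesis of (b), the voting test therefore reaches any prescribed fraction below one of the best possible worst-case distance. The comparison includes the BP test, hidden Markov searches, and an exhaustive template bank for $\mathcal C_N$ with unlimited computing time. For $s=3$ the cost is only $N(\log N)^{O(1)}$.

The excess power $|y|^2$ has null standard deviation $\sqrt{2N}$ and mean shift $\rho^2$. It needs $\rho^2$ of order $\sqrt N$, so voting sees farther by a factor of order $N^{1/4-1/(2s)}$.

If $R$ is known only to lie in a compact subset of $(0,\infty)$, we can run the test on a fine geometric grid of values. The grid is finite, so the threshold is unchanged.

## 5. Conclusion

For long smooth chirps, a fast search need not sacrifice worst-case sensitivity. With quadratic chirplets, the limit for all tests is attained in nearly linear time.

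The results have three limitations. The proof gives no explicit block length $L$, so it does not predict performance at the sample sizes simulated in [1]. The constant $\kappa_{3,q}$ is characterised and bounded, but not evaluated. Finally, optimality is over the whole class, and a bank designed for a smaller, correctly modelled family can be more sensitive on that family.

## Appendix

In this appendix we prove Theorems 1 and 2. Positivity of $\kappa$ is shown in A.3 and finiteness in A.5, independently of the rest of Theorem 1. Auxiliary constants are local to each subsection, and a tilde denotes an independent copy.

### A.1. Preliminaries

**Lemma 1.** *For each $\delta>0$ there is a finitely supported prior $\nu$ on $\Theta_L$, symmetric under $e^{i\theta}\mapsto-e^{i\theta}$, such that $E_0\min(1,Z_{\nu,\mu})\ge r(L,\mu)-\delta$ and the test $\{Z_{\nu,\mu}>1\}$ has risk at most $r(L,\mu)+\delta$.*

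*Proof.* The functions $e^{i\theta}$, $\theta\in\Theta_L$, are uniformly Lipschitz. Hence a finite symmetric subset approximates every $P_\theta$ within $\delta$ in total variation. Its minimax risk lies in $[r-\delta,r]$.

By the minimax theorem this risk equals $\max_\nu E_0\min(1,Z_{\nu,\mu})$, and a minimax test is a Bayes test for any maximiser. By concavity the maximiser can be taken symmetric. The likelihood ratio is a non-constant analytic function of finitely many Gaussian variables, so it differs from 1 almost surely. The Bayes test is therefore $\{Z_{\nu,\mu}>1\}$. ∎

**Lemma 2.** *Let $\Gamma$ be a complex measure with $\int(1+v^2)\,d|\Gamma|<\infty$, and put $H(\omega)=\int e^{-i\omega v}d\Gamma(v)$. Suppose $|z|\le b_0$ on $\mathbb R$ and $z(t)=b(t/N)e^{iN\varphi(t/N)}$ on $[0,N)$, where $\mathrm{Lip}(b)=O(b_0)$ and $\varphi''=O(1)$. Then the vector*
$$(\Gamma*z)(t)-H(\varphi'(t/N))z(t),\qquad t=0,\ldots,N-1,$$
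*has Euclidean norm $O(b_0)$.*

*Proof.* If $t-v\in[0,N)$, then $z(t-v)-e^{-iv\varphi'(t/N)}z(t)=O(b_0(|v|+v^2)/N)$. At most $|v|+1$ other values of $t$ occur, and there the difference is at most $2b_0$. The norm for fixed $v$ is thus $O(b_0(1+v^2))$. Integrate against $|\Gamma|$. ∎

Take $H=S^{-1/2}$, extend $z$ periodically, and take real parts. This gives

$$\Sigma^{-1/2}h=\sqrt{2/N}\,a\cos(N\varphi)+O(N^{-1/2}\max a)\tag{A1}$$

in Euclidean norm.

We also use an averaging fact. Suppose the increments of $\chi$ over $B\to\infty$ samples are uniformly $2\omega+o(1)$, with $\omega$ in a compact subset of $(0,\pi)$. Then $\sum e^{i\chi(t)}=o(B)$, since multiplying the sum by $e^{2i\omega}-1$ makes it telescope up to $o(B)$. Applied on short blocks to (A1), this gives $\rho^2=(1+o(1))\int a^2$ uniformly on $\mathcal C_N$.

### A.2. Proof of Theorem 1(a)

*Single votes.* For $\vartheta,\vartheta_1\in\Theta_L$, Riemann summation and the averaging fact give

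$$\frac{2L}B\sum_t\cos(P_k+\vartheta)\cos(P_k+\vartheta_1)=\langle e^{i\vartheta},e^{i\vartheta_1}\rangle+o(1),$$

uniformly in the phases and vertices. Indeed, the frequency of $P_k$ varies by only $O(1/K)$ within a block.

The null covariance of the $X_i$ therefore converges to that of the $Y(e^{i\theta_i})$. The boundary of (2) has probability zero in the limit. So, for large $N$, every null vote has probability at most $e^{-G}$.

Now suppose the whitened signal on a block is

$$\mu'\{\sqrt{2L/B}\cos(P_k+\vartheta)+o(1)\},\qquad\vartheta\in\Theta_L,\quad\mu'\ge\mu.\tag{A2}$$

The region with no vote is convex and symmetric. By Anderson's inequality [15], its Gaussian probability does not increase as the mean moves outwards along a ray. We may thus take $\mu'=\mu$. The same convergence then shows that the vote has probability at least $1-e^{-G}\ge3/4$ for large $N$. This is uniform because the mean vectors lie in a compact set.

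*False alarms.* Votes along a fixed path are independent, and $\sum_{k\in\mathbb Z}e^{-|k-x|}\le4$ for all $x$. Summing the exponential of the score over paths gives

$$E_0e^T\le V2^n4^{(s-1)n}\le V4^{sn}.$$

Hence $P_0(T\ge2sn)\le V(4/e^2)^{sn}$. Since $n\asymp\log^2N$, the sum over windows and scales tends to zero.

*Good windows.* Let $\rho^2\ge(1+\epsilon)\kappa K$, and set

$$p=(1+\epsilon/2)\kappa\,a^2\Big/\!\int a^2.$$

For large $N$ we have $p\le a^2/K$. Also $p\le\mu^2\lambda_{\max}$, and $p$ is uniformly Lipschitz. For a window $w$, viewed as a subinterval of $[0,1]$, put

$$p_w=\min_wp,\qquad\lambda_w=(\|\varphi^{(s)}\|_w/R)^{1/s}.$$

The average of $p_w$ is $(1+\epsilon/2)\kappa+o(1)$. By Jensen's inequality the average of $\lambda_w$ is at most $1+o(1)$. Thus $p_w-\mu^2(\lambda_w+2\eta)$ has average at least $\mu^2\eta$, and is positive in a fraction at least $\eta/\lambda_{\max}$ of the windows. We draw such a window with probability tending to one.

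*The signal path.* In this window choose a scale $\lambda\in[\lambda_w+\eta,\lambda_w+2\eta]$. Let $\theta$ be the signal phase in the corresponding time units, and let $e_b$ be the norm of $\theta^{(s)}$ on block $b$. The norm on the whole window is at most $(\lambda_w/\lambda)^s\le1-2c_*$. For large $N$ the average of $e_b$ is therefore at most $1-c_*$, so at least $c_*n$ blocks have $e_b\le1$.

Let $k_j(b)$ be the nearest integer to $v_j(b)=L^{j-s}\theta^{(j)}(bL)$. Taylor's formula gives $|v_j(b+1)-(Fv(b))_j|\le e_b$. Rounding adds less than 2. The total penalty of this path is thus at most $3sn$, and all its arcs are allowed.

On a block with $e_b\le1$, the residual $\theta(bL+\cdot)-P_{k(b)}$ lies in $\Theta_L$. Its squared amplitude is

$$a^2B/(LN)\ge(1-o(1))p_w/\lambda\ge(1-o(1))\mu^2.$$

The ratio $a/\max a$ is bounded below on this window, so (A1) gives (A2). With probability tending to one, the path collects at least $c_*n/2$ votes. Then $T\ge5sn-3sn=2sn$.

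*Cost.* Whitening takes $O(N\log N)$ operations. For fixed $i,k_2,\ldots,k_{s-1}$, the $X_i$ are real parts of a trigonometric polynomial at $O(B)$ equally spaced frequencies. The chirp $z$-transform [16] computes them in $O(B\log B)$ operations. There are $O(\log^3N)$ blocks in all, and $O(n^{s-1})$ arcs per vertex. The stated cost follows. ∎

### A.3. An unpredictable phase

Fix a smooth bump $b$ equal to 1 on $[0,1]$ and vanishing outside $(-1,2)$, and put $w(x)=xb(x)$. The usual construction from $e^{-1/x}$ gives $j$th derivatives bounded by $(Cj^2)^j$. For $3/2\le m\le s-3/2$ and $2^J\le L<2^{J+1}$, define on $[0,L]$

$$\psi_0(\tau)=\sum_k\zeta_kb(\tau-k)+\sum_{j=0}^J\sum_k\xi_{jk}2^{j(m+1)}w(2^{-j}\tau-k).$$

The coefficients are independent, with $\zeta_k$ uniform on $[-\pi,\pi]$ and $\xi_{jk}$ uniform on $[-1,1]$.

**Lemma 3.** *Let $I_i\subset[k_i,k_i+1]\cap[0,L]$ be intervals, with integers $0\le k_1\le\cdots\le k_n<L$. Put $d_1=L$ and $d_i=\max(1,k_i-k_{i-1})$. For any fixed phase $\chi$,*
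$$E\prod_i\Big|\int_{I_i}e^{i(\psi_0-\chi)}\Big|^2\le\prod_i\pi4^md_i^{-m}.\tag{A3}$$
*If $m=3/2$, then $E\exp\{\langle e^{i\psi_0},e^{i\tilde\psi_0}\rangle/17\}\le1+O(L^{-1/2})$.*

*Proof.* At scale $j$, one term of $\psi_0$ is linear on $I_n$, with slope uniform on $[-2^{jm},2^{jm}]$. By Plancherel's identity, averaging the last factor over this coefficient gives at most $\pi2^{-jm}$.

This term vanishes for $\tau\le k_n+1-2^{j+1}$. It therefore affects no earlier factor if $2^{j+1}\le d_n$. Choose the largest such $j$, or use the trivial bound 1 if $d_n=1$. Repeat, using $j=J$ for the first interval. This proves (A3).

For the second claim, let $O_k=\int_{[k,k+1]\cap[0,L]}e^{i(\psi_0-\tilde\psi_0)}$ and $c=1/17$. Given everything except the even $\zeta_k$, the even $O_k$ have fixed moduli and independent uniform arguments. The same holds for odd indices. Cauchy–Schwarz and $Ee^{x\cos\zeta}\le e^{x^2/4}$ give

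$$Ee^{c\sum\mathrm{Re}\,O_k}\le Ee^{c^2\sum|O_k|^2}\le E\prod_k(1+2c^2|O_k|^2).$$

Expand the product and apply (A3). Summing over the first index gives $O(L^{-1/2})$. Each later gap contributes at most $16\pi c^2\sum_dd^{-3/2}<1/2$. ∎

Given $0<\eta\le1$, construct $\psi_0$ on $[0,L/\Lambda]$ and set $\psi(\tau)=\psi_0(\tau/\Lambda)$. Here $\Lambda\asymp s^2/\eta$ is a sufficiently large multiple of $\pi$. Summing the derivative bounds over scales gives

$$|\psi^{(j)}|\le\eta\quad(m+\tfrac32\le j\le s),\qquad|\psi^{(j)}|=O(L^{s-j-1/2})\quad(1\le j<s).\tag{A4}$$

For any prior, expanding $E_0Z^2=E\exp\{\mu^2\langle e^{i\theta},e^{i\tilde\theta}\rangle\}$ yields

$$E_0Z^2=\sum_{k\ge0}\frac{(\mu^2/2)^k}{k!}\sum_{\sigma\in\{\pm1\}^k}\int_{[0,L]^k}\Big|Ee^{i\sum_j\sigma_j\theta(\tau_j)}\Big|^2d\tau.$$

This increases with $\mu$, and cannot increase when an independent phase is added. Take $m=3/2$. For every prior having $\psi$ as an independent summand, Lemma 3 now gives

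$$E_0(Z_{\nu,\mu}-1)^2\to0\quad\text{as }L\to\infty,\qquad\mu^2\le1/(17\Lambda).\tag{A5}$$

By (A4), $\psi\in\Theta_L$ for large $L$, so $r(L,\mu)\to1$ at these amplitudes. For bounded $L$, even a single alternative has risk bounded away from zero. Hence $\kappa>0$.

### A.4. Proof of Theorem 1(b)

Realise all the local experiments on one white noise on $[0,\infty)$. Let $U_z$ be its Ornstein–Uhlenbeck semigroup,

$$U_zf(Y)=E_{\tilde Y}f\big(e^{-z}Y+\sqrt{1-e^{-2z}}\,\tilde Y\big).$$

Then $U_zZ_{\nu,\mu}=Z_{\nu,e^{-z}\mu}$. We use two classical results.

- *Reverse hypercontractivity* [17]. If $f\ge0$, $0<\beta<1$ and $e^{-2z}\le(1-\beta)/(1+\beta)$, then $\|U_zf\|_{-\beta}\ge\|f\|_\beta$.
- *Analyticity* [18]. For $1<p<\infty$, $U_z$ extends to a holomorphic family of bounded operators on $L^p(P_0)$ in the sector $|\arg z|<\frac\pi2(1-|2/p-1|)$.

**Lemma 4.** *If $0<\mu_1^2<\kappa$, there are $p>1$ and finitely supported priors $\nu_L$ on $\Theta_L$ with $\sup_L\|Z_{\nu_L,\mu_1}\|_p<\infty$.*

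*Proof.* Choose $\mu_1<\mu_2<\sqrt\kappa$, and let $\delta=\inf_Lr(L,\mu_2)>0$. Lemma 1 gives a prior whose likelihood ratio $Z$ at amplitude $\mu_2$ satisfies $E_0\min(1,Z)\ge\delta/2$. For $D=\{Z\le4/\delta\}$, Markov's inequality gives $E_0[Z1_D]\ge\delta/4$.

The phases with $P_\theta(D)\ge\delta/8$ thus have prior mass at least $\delta/8$. Condition on them to obtain $\nu$. Then $Z_{\nu,\mu_2}1_D\le32/\delta^2$.

Define $z$ and $\beta$ by $e^{-2z}=\mu_1^2/\mu_2^2=(1-\beta)/(1+\beta)$. A Gaussian change of variables gives

$$U_z(\ell_{\theta,\mu_2}1_D)=\ell_{\theta,\mu_1}g_\theta,\qquad g_\theta(Y)=(U_z1_{D-\mu_2e^{i\theta}})(Y-\mu_1e^{i\theta}).$$

Consequently $\int\ell_{\theta,\mu_1}g_\theta\,d\nu\le32/\delta^2$. Reverse hypercontractivity gives $E_0[\ell_{\theta,\mu_1}g_\theta^{-\beta}]\le1/P_\theta(D)\le8/\delta$. By Hölder's inequality,

$$Z_{\nu,\mu_1}^{1+\beta}\le\Big(\int\ell_{\theta,\mu_1}g_\theta\,d\nu\Big)^\beta\int\ell_{\theta,\mu_1}g_\theta^{-\beta}\,d\nu.$$

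Its expectation is at most $(32/\delta^2)^\beta\,8/\delta$. ∎

Choose $\mu<\mu_1<\sqrt\kappa$ and a small $\eta>0$ with $\mu^2(1+2\eta)^{-1/s}>(1-\epsilon)\kappa$. Set $L=K(1+2\eta)^{-1/s}$, and start from the priors in Lemma 4.

*Fitting the band.* Conditioning on an event of probability bounded below preserves the $L^p$ bound, up to a constant. Subtracting a deterministic phase preserves it exactly, since this acts as an isometry on the noise.

The functions $x\mapsto L^{1-s}\theta'(Lx)$ are bounded and Lipschitz uniformly in $L$ and $\theta\in\Theta_L$. They can be split into a bounded number of classes of uniform diameter at most $\eta$. Condition on the most probable class, and let $\bar\theta$ be the mean phase. Then $|\theta'-\bar\theta'|\le\eta L^{s-1}$.

If $q=2$, subtract $\bar\theta$. Centring does not increase $E\|\theta^{(s)}\|^2$. We may therefore condition on $\|\theta^{(s)}\|\le1+\eta$, which has probability at least $1-(1+\eta)^{-2}$.

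If $q=\infty$, subtract instead the Taylor polynomial of $\bar\theta$ of degree $s-1$ at $L/2$. This leaves $\theta^{(s)}$ unchanged and gives $|\theta'|\le(\eta+1/8)L^{s-1}$.

Now add an independent $\psi$ from A.3, with $m=3/2$. By Minkowski's inequality the $L^p$ bound persists. With $\omega_0=(\omega_1+\omega_2)/2$, put

$$\varphi(x)=\omega_0x+\theta(Lx)/N.$$

By (A4), $\|\varphi^{(s)}\|\le R$. For large $N$, $|\varphi'-\omega_0|$ is at most $2\eta R$ if $q=2$, and at most $(1/8+2\eta)R$ if $q=\infty$. For small $\eta$, the phase is admissible.

*Continuation in the amplitude.* Write $Z_{L,\mu}$ for the likelihood ratio of the final prior, and set

$$f_L=\mathrm{sign}(Z_{L,\mu}-1),\qquad\Phi_L(z)=E_0[f_LU_z(Z_{L,\mu_1}-1)].$$

By analyticity and the $L^p$ bound, the $\Phi_L$ are holomorphic and locally uniformly bounded in a fixed sector. By (A5), they tend to zero for all sufficiently large real $z$. Vitali's theorem gives convergence to zero throughout the sector. At $z=\log(\mu_1/\mu)$ we obtain

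$$E_0|Z_{L,\mu}-1|\to0.\tag{A6}$$

*Transfer to sampled data.* Choose a Schwartz filter $\Gamma$ whose transfer function takes values in $[0,1]$, equals 1 on the band, and is supported in $(0,\pi)$. For $0\le t<N$ define

$$(Qf)[t]=\sqrt{2L/N}\ \mathrm{Re}\int_0^N\Gamma(t-v)e^{i\omega_0v}f(Lv/N)\,dv.$$

This map is a contraction. Filtering does not increase the norm, and for a function with spectrum in $(0,\pi)$, taking $\sqrt2$ times the real part and sampling on $\mathbb Z$ preserve it.

Apply $Q$ to the local observation and add independent noise of covariance $I-QQ^*$. The result is standard white noise with mean $0$ or $\mu Qe^{i\theta}$.

Let $h\in\mathcal C_N$ have phase $\varphi$ and envelope $a\equiv\mu\sqrt L$. Lemma 2, with $z$ extended by zero, and (A1) give

$$|\mu Qe^{i\theta}-\Sigma^{-1/2}h|=O(\sqrt{L/N})\to0.$$

Processing data cannot increase total variation distance. By (A6), the distance between the null and this mixture of chirps tends to zero. Finally, $\rho^2=(1+o(1))\mu^2L\ge(1-\epsilon)\kappa K$. ∎

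### A.5. The upper bound in Theorem 2

The class for $q=\infty$ is contained in that for $q=2$, so take $q=2$. We cover an ellipsoid by products of balls, as in [20]. Rogers [19] proved that, in dimension $d\ge9$, a ball of radius $x\ge1$ can be covered by $Cd^{5/2}x^d$ unit balls.

Write $\theta\in\Theta_L$ as a polynomial of degree at most $s$ plus a mean-zero $L$-periodic function $g$, with $g^{(s)}$ equal to $\theta^{(s)}$ minus its mean. Modulo $2\pi$, the polynomials can be approximated within $1/L$ by $L^{O(1)}$ choices. The coefficients of $g$ in the real orthonormal Fourier basis satisfy $\sum\omega^{2s}g_\omega^2\le L$.

Fix $0<\sigma<1$ and put $\Omega=\sigma^{-1/s}$. Group consecutive frequencies into bands of dimension $d=2\lceil\sqrt L\rceil$, and let $\Omega_i$ be the lowest frequency in band $i$.

For the $O(\sqrt L)$ bands with $\Omega_i\le\Omega$, round the contribution to $\sum\omega^{2s}g_\omega^2$ up to a positive integer $b_i$. Cover the ball of radius $\sqrt{b_i}\,\Omega_i^{-s}$ by balls of radius $\sigma\sqrt{b_i}$. Approximate the remaining bands by zero.

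The total squared error is at most $\sigma^2L+o(L)$. Including all choices of the $b_i$, the logarithm of the number of templates $\hat\theta$ is at most

$$sd\sum_{\Omega_i\le\Omega}\log\frac\Omega{\Omega_i}+o(L)=\frac{sL}\pi\int_0^\Omega\log\frac\Omega\omega\,d\omega+o(L)=\frac{s\Omega}\pi L+o(L).$$

Under the null, a union bound gives $\max Y(e^{i\hat\theta})\le L(\sqrt{2s\Omega/\pi}+o(1))$ with probability tending to one. Under an alternative, one template has mean at least $\mu L(1-\sigma^2/2-o(1))$ and variance $L$. Hence

$$\kappa_{s,2}\le\frac{2s}\pi\,\sigma^{-1/s}(1-\sigma^2/2)^{-2}.$$

Taking $\sigma^2=2/(4s+1)$ gives the stated bound. ∎

### A.6. The lower bound in Theorem 2

Fix $0<\epsilon<1/10$, and let $s$ be large. Let $g$ be a centred stationary Gaussian process with covariance $\int f(\omega)e^{i\omega\tau}d\omega$, where

$$f(\omega)=\tfrac18\max(|\omega|,\epsilon)^{-2s}\,1_{|\omega|\le1}.$$

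Put $\theta=g+\psi$, where $\psi$ is independent and constructed in A.3 with $m=2/\epsilon^2$ and derivative bound $1/4$. Since $E(g^{(s)})^2\le1/4$, Markov's inequality and (A4) give $P(\theta\in\Theta_L)\ge1/2$ for large $L$.

We will show that the likelihood ratio $Z$ is bounded in $L^{1+\epsilon}$, uniformly in $L$, when

$$\pi\mu^2=2s(1-\epsilon)(1-5\epsilon).\tag{A7}$$

Conditioning on $\Theta_L$ at most doubles this norm. Hölder's inequality then keeps the risk away from zero, so $\kappa_{s,2}\ge\mu^2$. As $\epsilon$ is arbitrary, this suffices.

Restricting the data cannot increase the norm, so we may take $L$ to be a multiple of $\pi$. Put

$$\Delta=\theta-\tilde\theta,\qquad O_k=\frac1\pi\int_{k\pi}^{(k+1)\pi}e^{i\Delta}.$$

For a set of cells $A=\{k_1<k_2<\cdots\}$, let $D_1=L/\pi$ and $D_i=k_i-k_{i-1}$. We will use

$$\sum_A\prod_i(\gamma D_i^{-2})\le2\qquad(0\le\gamma\le1/4).\tag{A8}$$

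*Moments of the overlaps.* We claim that, for an absolute $c_0>0$ and some $C=C(\epsilon)$,

$$E\prod_{k\in A}|O_k|^2\le\min\Big\{\prod_is^CD_i^{-m},\ e^{-c_0s|A|}\Big\}.\tag{A9}$$

The first bound is (A3) after dilation by $\Lambda=O(s^2)$.

For the second, expand the product. Its expectation is at most the average of $e^{-\mathcal V}$ over pairs $\tau_k,\tau_k'$ in the respective cells, where

$$\mathcal V=\mathrm{Var}\sum_{k\in A}[g(\tau_k)-g(\tau_k')].$$

Fix a non-zero smooth even function $0\le\chi\le1/8$ supported in $[-1/2,1/2]$, so that $f\ge4^s\chi$. The kernel $H(\tau)=\int\omega^2\chi(\omega)\cos(\omega\tau)\,d\omega$ decays rapidly and is at least some $2c>0$ on $[-\pi,\pi]$. If the cells are separated by a large absolute constant, the diagonal terms dominate in

$$\mathcal V\ge4^s\sum_{k,l}\int_{\tau_k'}^{\tau_k}\!\int_{\tau_l'}^{\tau_l}H(u-v)\,dv\,du\ge c4^s\sum_k(\tau_k-\tau_k')^2.$$

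The average of $e^{-\mathcal V}$ is then at most $(C_12^{-s})^{|A|}$, with $C_1$ absolute. Every $A$ contains a separated subset of proportional size, and $|O_k|\le1$. This proves (A9).

Set $\eta=c_0\epsilon/16$ and $X=\sum_k\min(|O_k|,\eta)$. Convexity gives

$$e^{2sX/\epsilon}\le\prod_k(1+\eta^{-1}e^{c_0s/8}|O_k|).$$

Expand the product. Apply Cauchy–Schwarz, the geometric mean of the bounds in (A9), and then (A8). For large $s$ we obtain

$$Ee^{2sX/\epsilon}\le2.\tag{A10}$$

*Large overlaps.* Next we show that, for large $s$,

$$P(|O_k|>\eta\text{ for all }k\in A)\le e^{-(1-2\epsilon)s|A|}.\tag{A11}$$

Choose $j=\lceil\gamma s\rceil$, with $\gamma=\gamma(\epsilon)>0$ so small that $(12j/\eta)(8/\eta)^j\le e^{\epsilon s/2}$. Let $\Xi=\epsilon^s(g-\tilde g)^{(j)}$, and call a cell *exceptional* if $\sup|\Xi|>s$ on it.

Both $\Xi$ and $\Xi'$ have spectral density at most $1/4$, supported in $[-1,1]$. On any $n$ cells, their covariance operators have bounded norm and trace $O(n)$. Also $\sup\Xi^2\le2\int(\Xi^2+\Xi'^2)$ on each cell. Diagonalising the operators and using Cauchy–Schwarz gives $E\exp(c_1\sum\sup\Xi^2)\le e^n$, with $c_1>0$ absolute. Thus $n$ given cells are all exceptional with probability at most $e^{(1-c_1s^2)n}$.

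On any other cell, $\Delta$ differs from its Taylor polynomial $P$ of degree $j-1$ at $k\pi$ by at most $(s\epsilon^{-s}+1)\pi^j/j!\le\eta/4$.

The set $\{|P'|>12j/\eta\}$ splits into at most $3j$ intervals on which $P'$ is monotone. Van der Corput's bound $|\int e^{iP}|\le3/\inf|P'|$ on each interval shows that together they contribute at most $\eta/4$ to the cell average. If $|O_k|>\eta$, the complementary set must therefore occupy a fraction at least $\eta/2$ of the cell.

Remez's inequality bounds a polynomial of degree at most $j$ on an interval by $(4/\alpha)^j$ times its supremum on any subset of relative measure $\alpha$. Applying it to $P'$ gives

$$|\Delta'(k\pi)|\le e^{\epsilon s/2}.\tag{A12}$$

By the Szegő–Kolmogorov formula, the variance of $(g-\tilde g)'(k\pi)$ given all earlier such samples is

$$\exp\int_0^1\log(4\omega^2f(\omega))\,d\omega=\tfrac12e^{-2}e^{2(1-\epsilon)s}.$$

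Condition on $\psi,\tilde\psi$, and then on successive samples. The probability that (A12) holds in $n$ given cells is at most $(C_2e^{-(1-3\epsilon/2)s})^n$, with $C_2$ absolute.

Split $A$ into cells satisfying (A12) and exceptional cells. For each split, combine the two probability bounds with powers $1-\epsilon/4$ and $\epsilon/4$. Summing over the $2^{|A|}$ splits proves (A11).

*The fractional moment.* We decompose according to overlaps, as in [21], and use Hölder's inequality in the manner of [22]. For fixed $\theta$, let $Z_A$ be the contribution to $Z$ from the event $\mathcal E_A$ that $\{k:|O_k|>\eta\}=A$. Then

$$E_0Z^{1+\epsilon}=E_\theta E_0[\ell_\theta Z^\epsilon]\le\sum_AE_\theta E_0[\ell_\theta Z_A^\epsilon].$$

Let $\ell_\theta^A$ be the likelihood ratio of the data in $A$. Jensen's inequality for the data outside $A$ bounds the inner expectation by $E_0[\ell_\theta^AW_A^\epsilon]$, where

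$$W_A=E_{\tilde\theta}[1_{\mathcal E_A}\ell_{\tilde\theta}^Ae^{\pi\mu^2X}].$$

By (A7), $\|\ell_\theta^A\|_{1/(1-\epsilon)}=e^{\epsilon(1-5\epsilon)s|A|}$. Hölder's inequality in the data and Jensen's inequality in $\theta$ now give

$$E_0Z^{1+\epsilon}\le\sum_A\Big(e^{(1-5\epsilon)s|A|}E[1_{\mathcal E_A}e^{2sX}]\Big)^\epsilon.$$

By (A10) and Hölder's inequality, the last expectation is at most $2P(\mathcal E_A)^{1-\epsilon}$. Bound $P(\mathcal E_A)^{1-2\epsilon}$ by (A11). Bound the remaining factor $P(\mathcal E_A)^\epsilon$ by Markov's inequality and the first estimate in (A9). Since $m\epsilon^2=2$, we obtain

$$E_0Z^{1+\epsilon}\le2\sum_A\prod_i\big(e^{-\epsilon^2s}s^{C'}D_i^{-2}\big),\qquad C'=C'(\epsilon).$$

By (A8), this is at most 4 for large $s$, uniformly in $L$. ∎
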